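\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\ind}{\mathop{\mathrm{ind}}\nolimits}
\newcommand{\SO}{\mathop{\mathrm{SO}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}

\title{\bf The least number of common zeroes\\ of two spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove Gichev's conjecture that two spherical harmonics of degree $n$ on $S^2$ have at least $2n$ common zeroes. It holds even if a zero is counted only with the absolute value of its topological index, and it extends to orthogonal polynomials with an arbitrary weight. The bound is special to the round two-sphere. A uniformly bi-Lipschitz change of the metric in two discs of radius $1/n$ produces a pair of eigenfunctions with just two common zeroes. On the round $S^d$, two nodal sets may cross transversally in a set of $(d-2)$-measure $O(n^{2-d/2})$, which tends to zero if $d\geq5$.
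\end{abstract}

\section{Introduction}
Let $M$ be a closed connected Riemannian manifold of dimension $d$, and let $u,v$ be real eigenfunctions of its Laplace--Beltrami operator $\De$ with the same eigenvalue $\la>0$. Put
\[
Z(u,v)=\{p\in M:\ u(p)=v(p)=0\}.
\]
We call the pair {\it transversal} if $du\wedge dv\neq0$ on $Z(u,v)$. If $d=2$ and $Z(u,v)$ is finite, we put
\[
\nu(u,v)=\sum_{p\in Z(u,v)}|\ind_p|,
\]
where $\ind_p$ is the winding number of $u+iv$ along a small circle around $p$. For a transversal pair, $\nu(u,v)$ is the number of common zeroes. We write $g_0$ for the round metric and $E_n(S^d)$ for the space of real spherical harmonics of degree $n$, whose eigenvalue is $n(n+d-1)$.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(1)] If $n\geq1$ and $u,v\in E_n(S^2)$ have finitely many common zeroes, then $\nu(u,v)\geq2n$.
\item[\rm(2)] There is a constant $C$ such that, for every sufficiently large $n$, the sphere $S^2$ carries a $C^\infty$ metric $g_n$ with the following properties: $C^{-1}g_0\leq g_n\leq Cg_0$; $g_n=g_0$ outside two discs of radius $1/n$; and $g_n$ has a transversal pair of eigenfunctions with eigenvalue $n(n+1)$ and exactly two common zeroes.
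\end{itemize}
\end{theorem}

Equality holds in (1) for the real and imaginary parts of $(x_1+ix_2)^n$, with indices $\pm n$ at the poles. It also holds for the transversal pair $P_n(x_3)$, $x_1P_n'(x_3)$, where $P_n$ is the Legendre polynomial. The indices always add up to zero. So (1) says that a complex spherical harmonic of degree $n$ with isolated zeroes has at least $n$ vortices of each sign, counted with their charges.

Gichev \cite{G1} proved that $Z(u,v)\neq\emptyset$ whenever $H^1(M)=0$. For any metric on $S^2$, he deduced from the Green formula that each component of a regular nodal set of $u$ contains two zeroes of $v$; see \cite{LT} for a recent development of this argument. This gives $2n$ common zeroes if $u$ is zonal, but only two or four if $u$ is one of Lewy's harmonics \cite{Le}. Whether a pair can have fewer than $2n$ common zeroes was left open in \cite{G1}. In \cite{G2} Gichev conjectured that it cannot, provided that a point where $u$ and $v$ vanish to orders $k$ and $l$ is counted $kl$ times. Since $|\ind_p|\leq\min(k,l)$,\footnote{On a small circle around $p$ the function $u$ has $2k$ zeroes, while $u+iv$ meets the imaginary axis at least $2|\ind_p|$ times.} part (1) proves a stronger form of this conjecture. The greatest number of common zeroes, $2n^2$, and the mean number, $n(n+1)$, were found in \cite{G2}; see also \cite{AK}, where the subject is related to Arnold's Problem 2003-10.

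Part (2) explains why a different method is needed. By the min-max principle, the eigenvalue in (2) has ordinal number comparable to $n^2$. Thus the general bound of two common zeroes is attained arbitrarily high in the spectrum, for metrics of uniformly controlled shape.

The proof of (1) uses only orthogonality. It therefore gives a two-dimensional counterpart of the fact that an orthogonal polynomial of degree $n$ has $n$ real roots.

\begin{corollary}\label{ortho}
Let $\mu$ be a positive measure on $\bbR^2$ with finite moments that is not concentrated on an algebraic curve. Let $u,v$ be real polynomials of degree $n\geq1$ that are orthogonal in $L^2(\mu)$ to all polynomials of degree at most $n-2$. Suppose that they have finitely many real common zeroes, none of them at infinity. Then $\sum|\ind_p|\geq n$, where the sum is over these zeroes.
\end{corollary}

For instance, a generic complex eigenstate on the $n$-th excited level of the isotropic planar oscillator has at least $n$ vortices. The next corollary is a quantitative form, for $\SO(3)$, of the theorem of \cite{G1} that orbits meet subspaces of codimension two.

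\begin{corollary}\label{orbit}
Let $V$ be the real irreducible $\SO(3)$-module of dimension $2n+1\geq3$, and let $x\in V\setminus\{0\}$ be fixed by $\SO(2)$. Then a subspace of codimension $2$ that is transversal to the orbit of $x$ contains at least $n$ distinct lines $\bbR gx$, $g\in\SO(3)$. This bound is attained.
\end{corollary}

Theorem~\ref{main}(1) and both corollaries follow from one lemma. Let $\cP_k$ be the space of real forms of degree $k$ on $\bbR^3$, with $\cP_{-1}=0$. For forms, $Z$ and $\nu$ refer to their restrictions to $S^2$.

\begin{lemma}\label{key}
Let $\mu$ be a finite positive measure on $S^2$ that is not concentrated on the zero set of a nonzero form. Let $n\geq1$ and let $u,v\in\cP_n$ be orthogonal to $\cP_{n-2}$ in $L^2(\mu)$. If $Z(u,v)$ is finite, then $\nu(u,v)\geq2n$.
\end{lemma}

The idea is to regard integration against $\mu$ as a cubature formula on the $n^2$ complex common zeroes and to count positive squares. Cubature at common zeroes of orthogonal polynomials is classical \cite{My}. Blekherman \cite{Bl} and Blekherman, Smith and Velasco \cite{BSV} used such a count to restrict the nonreal points supporting a functional that is positive on squares. We apply it in degree $2n-2$, where it turns out to be exact. Multiple zeroes are handled by the signature formula of \cite{EL,Kh}.

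A single nodal set has measure at least $c\sqrt\la$ \cite{DF,Lo}, and Theorem~\ref{main}(1) is a bound of the same order in codimension two. There is no such bound in higher dimensions, even for transversal pairs on the round sphere.

\begin{theorem}\label{high}
Let $d\geq3$ and let $n\geq2$ be even. There is a transversal pair $u,v\in E_n(S^d)$ such that $Z(u,v)$ consists of $2n$ round $(d-2)$-spheres of radius less than $\sqrt{d/n}$. In particular, the $(d-2)$-dimensional measure of $Z(u,v)$ is at most $C_d\,n^{2-d/2}$.
\end{theorem}

So for $d\geq5$ the existence theorem of \cite{G1} has no quantitative version that is uniform in $\la$. Parity matters here: for odd $n$ the Borsuk--Ulam theorem puts a common zero on every great two-sphere, so the measure cannot tend to zero.

In all the examples of infinite intersections on $S^2$ known in \cite{G1,G2}, the common curves are circles, and \cite{G1} raises the question of other examples. They exist.

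\begin{proposition}\label{conic}
Two linearly independent harmonics in $E_5(S^2)$ vanish on a spherical ellipse that contains no circular arc.
\end{proposition}

It was also suggested in \cite{G1} that, on a homogeneous space, three eigenfunctions without common zeroes might correspond to an equivariant mapping onto $S^2$. The harmonics used for Theorem~\ref{high} show that such a mapping need not exist. In the notation of its proof, $\Re y^n$, $\Im y^n$ and $Y_0$ have no common zero on $S^d$, whereas $\SO(d+1)$ has no nontrivial action on $S^2$ if $d\geq4$.

Two questions are not settled here. We do not know whether the exponent $2-d/2$ in Theorem~\ref{high} is optimal. The metrics in Theorem~\ref{main}(2) depend on $n$, and we do not know whether $\nu(u,v)\geq c\sqrt\la$ holds for every fixed smooth metric on $S^2$.

\section{Proof of results}
For a real quadratic form $B$, possibly degenerate, let $b_+(B)$ be the greatest dimension of a subspace on which $B$ is positive definite. This number is additive over orthogonal direct sums and does not decrease under small perturbations of $B$.

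We use the following theorem of Eisenbud--Levine \cite{EL} and Khimshiashvili \cite{Kh}. Let $p$ be a common zero of two real polynomials on $\bbR^2$ whose local algebra $A_p$ is finite dimensional, and let $J\in A_p$ be the class of their Jacobian. Then $J\neq0$, and for any linear functional $\Lambda$ on $A_p$ with $\Lambda(J)>0$ the form $a\mapsto\Lambda(a^2)$ has signature $\ind_p$. Consequently,
\begin{equation}\label{local}
b_+\bigl(a\mapsto\Lambda(a^2)\bigr)\leq\tfrac12\bigl(\dim A_p+|\ind_p|\bigr)
\end{equation}
whenever $\Lambda(J)\neq0$. Perturbing $\Lambda$, we see that (\ref{local}) holds for every functional $\Lambda$.

\begin{proof}[Proof of Lemma~\ref{key}]
We may assume $u\neq0$. First we show that $u$ and $v$ are coprime. Suppose that they have a real common factor $w$ of degree $k>0$. It has finitely many zeroes on $S^2$, so it does not change sign. Hence $k$ is even, and we may assume $w\geq0$. Then $q=|x|^{k-2}u/w$ belongs to $\cP_{n-2}$, and
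\[
\int uq\,d\mu=\int w\,(u/w)^2\,d\mu>0,
\]
contrary to the hypothesis.

Thus $u,v$ have finitely many common zeroes in $\bbC P^2$. After a rotation, none of them lies on the line $x_3=0$. Let a subscript $0$ denote restriction to this line; then $u_0,v_0$ are coprime binary forms. By the B\'ezout theorem, the algebra
\[
A=\bbR[x_1,x_2]\big/\bigl(u(x_1,x_2,1),\,v(x_1,x_2,1)\bigr)
\]
has dimension $n^2$. For a form $q$, let $[q]\in A$ be the class of $q(x_1,x_2,1)$.

Suppose $q\in\cP_{2n-2}$ and $[q]=0$. Then $x_3^kq=au+bv$ for some $k\geq0$ and some forms $a,b$. If $k>0$, then $a_0u_0+b_0v_0=0$, so $a_0=cv_0$ and $b_0=-cu_0$ for a binary form $c$. Replacing $a,b$ by $a-cv$, $b+cu$, we make both divisible by $x_3$ and can lower $k$. So we may take $k=0$. Then $a,b\in\cP_{n-2}$, and orthogonality gives $\int q\,d\mu=0$. It follows that there is a linear functional $\Lambda$ on $A$ such that
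\[
\Lambda([q])=\int q\,d\mu\qquad\text{for all } q\in\cP_{2n-2}.
\]
Put $B(a)=\Lambda(a^2)$. For nonzero $q\in\cP_{n-1}$ we have $B([q])=\int q^2d\mu>0$. Therefore
\begin{equation}\label{below}
b_+(B)\geq\dim\cP_{n-1}=\tfrac12n(n+1).
\end{equation}

On the other hand, $A$ is a direct product of local algebras, and the factors are mutually orthogonal for $B$. Consider a factor with residue field $\bbC$. It contains an element $e$ such that $m=1+e^2$ is nilpotent, and $\iota=e(1-m)^{-1/2}$ satisfies $\iota^2=-1$. Multiplication by $\iota$ changes the sign of $B$ on this factor, so its contribution to $b_+(B)$ is at most half of its dimension. The remaining factors are the algebras $A_p$ of the real common zeroes in the plane $x_3=1$, and (\ref{local}) applies to them. Each such zero corresponds to two antipodal points of $Z(u,v)$, with the same $|\ind_p|$. Summing over the factors, we obtain
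\[
b_+(B)\leq\tfrac12n^2+\tfrac14\,\nu(u,v).
\]
Together with (\ref{below}), this gives $\nu(u,v)\geq2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and the corollaries]
A spherical harmonic of degree $n$ is orthogonal on $S^2$ to all polynomials of lower degree. So Theorem~\ref{main}(1) is Lemma~\ref{key} for the area measure.

For Corollary~\ref{ortho}, homogenize $u,v$ and transfer the measure $(1+|x|^2)^{n-1}\mu$ to the upper hemisphere by central projection. The hypotheses of Lemma~\ref{key} hold, and each planar zero gives two zeroes on the sphere.

For Corollary~\ref{orbit}, identify $V$ with $E_n(S^2)$. Up to a common factor, the orbit of $x$ consists of the zonal harmonics that represent evaluation at the points $p\in S^2$. Two of them are proportional only if the points are equal or antipodal. The one corresponding to $p$ lies in $\{u,v\}^\perp$ if and only if $p\in Z(u,v)$, and the subspace is transversal to the orbit if and only if the pair is transversal. It remains to apply Theorem~\ref{main}(1) and the example following it.
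\end{proof}

We turn to Theorem~\ref{main}(2). Let $\la=n(n+1)$, and let $(r,\vf)$ be polar coordinates on $S^2$. We superpose an outgoing wave of angular momentum $1$ and an incoming wave of angular momentum $0$ that carry the same flux. The former is everywhere slightly larger, so the sum has no zeroes; its nodal lines are spirals. We then remove the singularities at the poles by changing the metric.

\begin{lemma}\label{outer}
There are complex solutions $f_n$ of $\De f+\la f=0$ on the round sphere without the poles such that:
\begin{itemize}
\item[\rm(a)] for each $\delta>0$ and all large $n$, $f_n\neq0$ when $\delta/n\leq r\leq\pi-\delta/n$;
\item[\rm(b)] $\int_0^{2\pi}\Im(\overline{f_n}\,\partial_rf_n)\,d\vf=0$ for all $r$;
\item[\rm(c)] $f_n(\rho/n,\vf)\to f_\infty(\rho,\vf)$ as $n\to\infty$, and $\ep f_\infty(\ep\rho,\vf)\to e^{i\vf}/\rho$ as $\ep\to0$, both in $C^\infty$ on compact subsets of $\{\rho>0\}$;
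\item[\rm(d)] $f_n(\pi-r,\vf)$ is a constant multiple of $\overline{f_n(r,-\vf)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=n+\frac12$, and let $m_n$ be the probability measure on $[0,1]$ proportional to $s^{-1/2}(1-s)^n\,ds$. Put
\[
H(r)=\frac{e^{iNr}}{\sqrt{\sin r}}\,F(\zeta),\qquad
\zeta=\frac{1-i\cot r}2,\qquad
F(\zeta)=\int_0^1\frac{dm_n(s)}{\sqrt{1-s\zeta}}.
\]
By Euler's integral formula, $F={}_2F_1(\frac12,\frac12;N+1;\cdot)$. Since $\zeta'=2i\zeta(1-\zeta)$ and $4\zeta(1-\zeta)=\sin^{-2}r$, the hypergeometric equation becomes
\begin{equation}\label{leg}
H''+\cot r\,H'+\la H=0.
\end{equation}
(This is Stieltjes' classical representation of a Legendre function.) Differentiation of (\ref{leg}) shows that $H'(r)e^{i\vf}$ also solves $\De f+\la f=0$. Set
\[
f_n=n^{-3/2}\bigl(H'(r)e^{i\vf}+\sqrt\la\;\overline{H(r)}\bigr).
\]
The integral in (b) is proportional to $\Im(\overline{H'}H'')+\la\Im(\overline{H'}H)$, which vanishes by (\ref{leg}). Property (d) follows from $H(\pi-r)=e^{i\pi N}\overline{H(r)}$ and $e^{2\pi iN}=-1$.

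Replacing $s$ by $s/n$ in the integral, we find that $n^{-1/2}H(\rho/n)$ converges locally uniformly in $\rho>0$ to
\[
h(\rho)=\frac{e^{i\rho}}{\sqrt{\pi\rho}}\int_0^\infty e^{-s}s^{-1/2}\Bigl(1+\frac{is}{2\rho}\Bigr)^{-1/2}ds .
\]
This is a nonzero multiple of the Hankel function $H_0^{(1)}(\rho)$ \cite[\S6.12]{Wa}. By (\ref{leg}), all derivatives converge as well. Thus $f_\infty=h'(\rho)e^{i\vf}+\overline{h(\rho)}$. We have $h(\rho)=cJ_0(\rho)\log\rho+h_1(\rho)$ with $c\neq0$ and $h_1$ entire. So (c) holds after dividing $f_n$ by $c$, which does not affect the other assertions.

For (a) it suffices to prove that
\begin{equation}\label{dom}
|H'|^2-\la|H|^2=\tfrac12\De|H|^2
\end{equation}
is positive for $\delta/n\leq r\leq\pi/2$. We have $\Re(1-s\zeta)\geq\frac12$ and $\int s^jdm_n=O(n^{-j})$. Hence $F-1=O(|\zeta|/n)$, $F'=O(n^{-1})$ and $F''=O(n^{-2})$. If $t=1/(n\sin r)\leq1$, it follows that
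\[
\frac{d^j}{dr^j}\bigl(|F(\zeta)|^2-1\bigr)=O(t\sin^{-j}r),\qquad j=0,1,2,
\]
with absolute constants. Since $\De(1/\sin r)=\sin^{-3}r$, we get
\[
\De|H|^2=(1+O(t))\sin^{-3}r .
\]
So (\ref{dom}) is positive if $n\sin r\geq K$, for an absolute constant $K$. In the remaining range, $\rho=nr$ lies in the compact interval $[\delta,2K]$, and it is enough to know that $|h'|>|h|$. This follows from $(H_0^{(1)})'=-H_1^{(1)}$ and Nicholson's formula \cite[\S13.73]{Wa},
\[
|H^{(1)}_\alpha(\rho)|^2=\frac8{\pi^2}\int_0^\infty K_0(2\rho\sinh\tau)\cosh(2\alpha\tau)\,d\tau,
\]
whose right side increases with $\alpha\geq0$.
\end{proof}

Let $\bbT=\bbR/2\pi\mathbb Z$. For a smooth positive function $R$ on a cylinder $\bbT\times I$ with coordinates $(\theta,\psi)$, put $s=1/R$ and
\[
\gamma_R=R^2d\theta^2+R^{-2}d\psi^2,\qquad
W[s]=s_{\theta\theta}+s+s^{-4}s_{\psi\psi}-4s^{-5}s_\psi^2 .
\]
The Laplacian of $\gamma_R$ is $\partial_\theta R^{-2}\partial_\theta+\partial_\psi R^2\partial_\psi$. Applied to $Re^{i\theta}$, it gives $-W[s]e^{i\theta}$. Therefore, for a positive function $V$,
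\begin{equation}\label{crit}
\De_{V\gamma_R}(Re^{i\theta})=-Re^{i\theta}\quad\Longleftrightarrow\quad V=sW[s].
\end{equation}
So every $s$ with $W[s]>0$ defines a metric together with a solution. Such functions can be glued by Richberg's regularized maximum \cite{Ri}. Fix a smooth convex function $\beta$ with $\beta(t)=0$ for $t\leq-1$ and $\beta(t)=t$ for $t\geq1$.

\begin{lemma}\label{glue}
Let $s,s_1$ be smooth positive functions on a compact cylinder, with $W[s]>0$ and $W[s_1]>0$. Then, for all small $\eta>0$, the function
\[
s^\sharp=s+\eta\,\beta\bigl((s_1-s)/\eta\bigr)
\]
satisfies $W[s^\sharp]>0$. It equals $\max(s,s_1)$ where $|s-s_1|\geq\eta$.
\end{lemma}

\begin{proof}
Only the set $|s-s_1|\leq\eta$ needs attention. On it, $s^\sharp-s$ and $s^\sharp-s_1$ are $O(\eta)$. Put $a=\beta'((s_1-s)/\eta)\in[0,1]$. Then $ds^\sharp=(1-a)\,ds+a\,ds_1$, so
\[
(s^\sharp_\psi)^2\leq(1-a)s_\psi^2+a\,(s_1)_\psi^2 .
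\]
Since $\beta''\geq0$, the derivatives $s^\sharp_{\theta\theta}$ and $s^\sharp_{\psi\psi}$ are at least the corresponding convex combinations of the derivatives of $s$ and $s_1$. Hence $W[s^\sharp]\geq(1-a)W[s]+aW[s_1]-O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For a small $\ep<\frac12$, use the coordinate $z=(nr/\ep)e^{i\vf}$ near the north pole. In this coordinate the metrics $\la g_0$ converge smoothly to $\ep^2|dz|^2$ as $n\to\infty$. We regard the limit as the case $n=\infty$.

On the ring $\frac12\leq|z|\leq2$, write $\ep f_n=Re^{i\theta}$. This function satisfies $\De f=-f$ for the metric $\la g_0$. Hence the form $*(R^2d\theta)$ is closed, and by Lemma~\ref{outer}(b) it is exact. Define $\psi$ by $d\psi=-{*}(R^2d\theta)$ and $\psi=0$ at $z=1$.

By Lemma~\ref{outer}(c), if $\ep$ is small and $n=\infty$, the functions $\theta,\psi,R$ are $C^1$-close to those of the model $e^{i\vf}/|z|$, for which
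\[
\theta=\vf,\qquad \psi=\tfrac12(1-|z|^{-2}),\qquad R=\sqrt{1-2\psi}.
\]
We can therefore fix $\ep$ so that the following holds for $n=\infty$, and hence for all large $n$. The pair $(\theta,\psi)$ maps the annulus $\{-1\leq\psi\leq0\}$ diffeomorphically onto $\bbT\times[-1,0]$, and
\begin{equation}\label{cross}
R>\sqrt2\ \text{ at }\psi=-1,\qquad R<\sqrt2\ \text{ at }\psi=0.
\end{equation}
Since $d\theta\perp d\psi$ and $|d\psi|=R^2|d\theta|$, the metric $\la g_0$ is conformal to $\gamma_R$ on this annulus. By (\ref{crit}), it equals $sW[s]\gamma_R$, where $s=1/R$. In particular, $W[s]>0$.

Next, let $R_1=\sqrt{2-\psi^2/2}$ for $-2\leq\psi\leq0$, and put $s_1=1/R_1$. The substitution $\psi=-2\cos\vartheta$ gives
\[
\gamma_{R_1}=2(d\vartheta^2+\sin^2\vartheta\,d\theta^2),\qquad
R_1e^{i\theta}=\sqrt2\sin\vartheta\,e^{i\theta}.
\]
Thus $\gamma_{R_1}$ is the metric of a round hemisphere $D$ of radius $\sqrt2$. The function $R_1e^{i\theta}$ satisfies $\De f=-f$ on $D$ and has a single, nondegenerate zero. By (\ref{crit}), $s_1W[s_1]=1$.

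By (\ref{cross}), $s_1>s$ at $\psi=-1$ and $s_1<s$ at $\psi=0$. For small $\eta$, Lemma~\ref{glue} gives a function $s^\sharp$ on $\bbT\times[-1,0]$ with $W[s^\sharp]>0$ that equals $s_1$ near $\psi=-1$ and $s$ near $\psi=0$. We choose $\eta$ for $n=\infty$; by smooth convergence, the same $\eta$ works for all large $n$. Extend $s^\sharp$ by $s_1$ to $\psi<-1$, and put $R^\sharp=1/s^\sharp$. Then $s^\sharp W[s^\sharp]\gamma_{R^\sharp}$ is a smooth metric on $D$. For this metric, $R^\sharp e^{i\theta}$ solves $\De f=-f$ and has exactly one zero, which is nondegenerate. Near $\partial D$, the metric and the solution coincide with $\la g_0$ and $\ep f_n$.

Replace the polar disc bounded by the curve $\psi=0$ with $D$. By Lemma~\ref{outer}(d), the same can be done at the south pole. Let $g_n$ be the resulting metric divided by $\la$. The extended function $\ep f_n$ is an eigenfunction of $g_n$ with eigenvalue $\la$. By Lemma~\ref{outer}(a), its only zeroes are the two in the inserted discs. Its real and imaginary parts are the required pair.

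It remains to identify $D$ with the removed disc. For $n=\infty$, extend the collar identification $(\theta,\psi)$ to a diffeomorphism between the two discs. For large $n$, use a fixed cutoff to interpolate in the collar between this map and the coordinates $(\theta,\psi)$ with index $n$. The resulting diffeomorphisms converge smoothly. Hence, in the coordinate $z$, both $\la g_n$ and $\la g_0$ converge to Riemannian metrics on $|z|\leq2$. This gives the uniform constant $C$. Finally, the disc $|z|\leq2$ has radius $2\ep/n<1/n$.
\end{proof}

In the next proof we start from a pair with a small transversal zero set and a highly degenerate one. The latter is removed by inserting planar harmonic polynomials at a small scale, a device used for single nodal sets in \cite{Le,EJN}.

\begin{proof}[Proof of Theorem~\ref{high}]
Let $n=2m$, and write the points of $\bbR^{d+1}$ as $(y,x)\in\bbC\times\bbR^{d-1}$. The Euclidean Laplacian of $y^{2k}|x|^{2i}|y|^{2j}$ equals
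\[
y^{2k}\bigl(2i(2i+d-3)|x|^{2i-2}|y|^{2j}+4j(j+2k)|x|^{2i}|y|^{2j-2}\bigr).
\]
Solving for the coefficients successively, we obtain harmonic forms of degree $n$,
\[
Y_k=\Re(y^{2k})\,S_k(|x|^2,|y|^2),\qquad 0\leq k\leq m,
\]
where $S_k$ is a real binary form of degree $m-k$ with $S_k(1,0)=1$. In particular,
\[
Y_m=\Re y^n,\qquad
Y_{m-1}=\Re(y^{n-2})\Bigl(|x|^2-\frac{d-1}{2(n-1)}|y|^2\Bigr).
\]
On $S^d$ we have $|x|^2=1-|y|^2$, so we regard the $Y_k$ as functions on the closed disc $|y|\leq1$. We shall use repeatedly that
\begin{equation}\label{cos}
\cos m\alpha\ \text{ and }\ \cos(m-1)\alpha\ \text{ have no common real zero.}
\end{equation}
By (\ref{cos}), the common zeroes of $Y_m$ and $Y_{m-1}$ other than $y=0$ are the $2n$ points where
\[
\cos(n\arg y)=0,\qquad 1-|y|^2=\frac{d-1}{2n+d-3}<\frac dn .
\]
These points lie in the open disc and are nondegenerate zeroes.

Let $T_j(\zeta)=\sum_kt_{jk}\zeta^k$ be the Chebyshev polynomials. For $j=m-1,m$ and $\ep>0$, put
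\[
u_j=\sum_{k=0}^jt_{jk}\,\ep^{j-k}\,Y_k\in E_n(S^d).
\]
We claim that there is $\delta>0$ such that, for all small $\ep$, the functions $u_{m-1},u_m$ have no common zero with $|y|\leq\delta$. Otherwise there is a sequence of common zeroes along which $\ep\to0$ and $y\to0$. Along it, $S_k\to1$ for every $k$. Put $\zeta=y^2/\ep$. Passing to a subsequence, we are in one of two cases.

Suppose first that $\zeta$ has a finite limit, which we write as $\cos(\alpha+i\tau)$ with $\alpha,\tau$ real. Then
\[
\ep^{-j}u_j\to\Re T_j\bigl(\cos(\alpha+i\tau)\bigr)=\cos j\alpha\,\cosh j\tau .
\]
Suppose next that $|\zeta|\to\infty$ and $\arg\zeta\to\alpha$. Then $|y|^{-2j}u_j\to t_{jj}\cos j\alpha$, and $t_{jj}\neq0$. In both cases the limits must vanish for $j=m-1$ and $j=m$, which contradicts (\ref{cos}). This proves the claim.

Decrease $\delta$ so that the $2n$ points found above lie in $|y|>\delta$. As $\ep\to0$, we have $u_j\to t_{jj}Y_j$ in $C^1$. So, for small $\ep$, the pair $u_{m-1},u_m$ has exactly $2n$ common zeroes in the disc. They are nondegenerate and satisfy $0<1-|y|^2<d/n$. The projection of $S^d$ to the disc is a submersion where $x\neq0$, and its fibre over $y$ is a $(d-2)$-sphere of radius $\sqrt{1-|y|^2}$. The theorem follows.
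\end{proof}

\begin{proof}[Proof of Proposition~\ref{conic}]
Let $a_1,a_2$ be the roots of
\[
\pi(t)=2t^2-(3-\sqrt2)t-2-\sqrt2,
\]
and let $a_3=1-a_1-a_2$. These numbers are approximately $1.762$, $-0.969$ and $0.207$. The form $Q=\sum a_jx_j^2$ is nondegenerate and indefinite, and its eigenvalues are distinct. Hence the cone $Q=0$ is irreducible and is not a cone of revolution. Its trace on $S^2$ is a pair of spherical ellipses containing no circular arc.

Put $a=a_1$, $\sigma=1+2a$ and $b_j=a_j/(\sigma+4a_j)$, and let $Q_1=\sum b_jx_j^2$. The denominators are nonzero for either ordering of the roots. The Euclidean Laplacian of $x_1QQ_1$ equals $2(1+3b_1+b_2+b_3)\,x_1Q$. A direct calculation gives
\[
1+3b_1+b_2+b_3=\frac{6\bigl((1+8a)\bigl(2-(a+2a_2-1)^2\bigr)-3a^2\bigr)}{\prod_j(\sigma+4a_j)} .
\]
Since $a+2a_2-1=2-\sqrt2-a$, the numerator equals $6\,\pi(a)(8-6\sqrt2-4a)=0$. Thus $x_1QQ_1$ is harmonic. Interchanging the indices $1$ and $2$, we obtain a second nonzero harmonic $x_2QQ_2$. The two have opposite parity in $x_1$, so they are linearly independent, and both vanish where $Q=0$.
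\end{proof}

\end{document}
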